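\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\Rz}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title[2D $abcd$ decay without symmetry]{Local energy decay without symmetry for small solutions of the two-dimensional Hamiltonian $abcd$ Boussinesq system}
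\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study small irrotational solutions of the two-dimensional Hamiltonian $abcd$ system, $a,c<0$, $b=d>0$, in the energy space. Kwak and Mu\~noz proved local energy decay for radial solutions when $-a,-c>b/9$. We remove the symmetry assumption, and we replace the condition on the parameters by the weaker one that the minimal group speed $v_*$ is positive. Moreover, for data of size $\ve$, the energy tends to zero in every cone $|x|<v|t|$ with $v<v_*-C\ve$. Both the speed and the range of parameters are optimal for decay in cones: if $v>v_*$ and the dispersion relation is not linear, there are arbitrarily small solutions whose energy stays in the cone. The main step is to show that the stress tensor, averaged over long times, is nonnegative up to a summable error. This is obtained from a sup-convolution of its Airy potential.
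\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{General setting}
The $abcd$ systems of Bona, Chen and Saut \cite{BCS1,BCS2} describe long surface water waves of small amplitude. We are concerned with the generic Hamiltonian case in two dimensions,
\begin{equation}\label{abcd}
\begin{aligned}
&(1-b\Delta)\partial_t\eta+\nabla\cdot(u+a\Delta u+\eta u)=0,\\
&(1-d\Delta)\partial_tu+\nabla\big(\eta+c\Delta\eta+\tfrac12|u|^2\big)=0,
\end{aligned}
\qquad a,c<0,\quad b=d>0.
\end{equation}
Here $(t,x)\in\R\times\R^2$, the elevation $\eta$ is real and the velocity $u$ takes values in $\R^2$. We always assume that $u$ is irrotational. Local decay is impossible otherwise, since $\operatorname{curl}u$ does not depend on time. We take the following global theory from \cite[Theorem 1.2]{KM26}.

\begin{theoremA}
Let $(u_0,\eta_0)\in H^1(\R^2)$ be irrotational, with $\ve=\|(u_0,\eta_0)\|_{H^1}$ small enough. Then \eqref{abcd} has a unique solution in $C(\R;H^1)$ with these data, and $\sup_t\|(u,\eta)(t)\|_{H^1}\lesssim\ve$. The solution depends continuously on the data on bounded time intervals, and $H^s$ regularity, $s\ge1$, persists.
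\end{theoremA}

In one dimension, local decay of small solutions was proved by Kwak, Mu\~noz, Poblete and Pozo \cite{KMPP19} and by Kwak and Mu\~noz \cite{KM20}, using virial identities in the spirit of Martel and Merle \cite{MM01}. Dispersive and local energy estimates for the linear flow are due to Melinand \cite{Mel}.

The closest work, and to our knowledge the only one on nonlinear decay for \eqref{abcd}, is that of Kwak and Mu\~noz \cite{KM26}. For small \emph{radial} solutions and $-a,-c>b/9$, they prove that the $H^1$ norm on each fixed ball tends to zero \cite[Theorem 1.3]{KM26}. They also obtain decay along a sequence of times on balls of radius, for instance, $t/(\log t)^\beta$ with $\beta>0$ \cite[Corollary 1.2]{KM26}. They leave open the nonradial case and the extension of the range of parameters.

\subsection{Main results}
The dispersion relation of \eqref{abcd} and the minimal group speed are
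\[
\omega(k)=\frac{k\sqrt{(1-ak^2)(1-ck^2)}}{1+bk^2},\qquad v_*=\inf_{k>0}|\omega'(k)|.
\]
Our main result assumes neither symmetry nor spatial decay of the data.

\begin{theorem}\label{thm:main}
Assume $v_*>0$. There are $\ve_0,C_*>0$, depending only on $a,b,c$ and with $C_*\ve_0\le v_*/2$, such that the following holds. Let $(u,\eta)$ be an irrotational solution of \eqref{abcd} with $\ve=\|(u_0,\eta_0)\|_{H^1}\le\ve_0$. Then, for every $0<v<v_*-C_*\ve$,
\begin{equation}\label{decay}
\lim_{t\to\pm\infty}\|(u,\eta)(t)\|_{H^1(|x|<v|t|)}=0.
\end{equation}
In particular, the $H^1$ norm tends to zero on every fixed ball, and on every ball of radius $o(|t|)$ centered at the origin.
\end{theorem}

The speed $v_*$ cannot be increased, and if $v_*=0$ then \eqref{decay} fails for every $v>0$.

\begin{theorem}\label{thm:sharp}
Assume $(a,c)\ne(-b,-b)$, and let $v>v_*\ge0$. There are irrotational solutions of \eqref{abcd}, with arbitrarily small $H^1$ norm, such that
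\[
\liminf_{t\to+\infty}\|(u,\eta)(t)\|_{H^1(|x|<vt)}>0.
\]
\end{theorem}

In the excluded case $\omega(k)=k$ and $v_*=1$. Thus, \emph{all sufficiently small solutions decay in some cone $|x|<v|t|$ if and only if $v_*>0$}.

\begin{corollary}
Let $(u,\eta)$ be as in Theorem \ref{thm:main}. Suppose that $\{(u,\eta)(t,\cdot+y(t))\}_{t\ge0}$ is precompact in $H^1$, where $\limsup_{t\to\infty}|y(t)|/t<v_*-C_*\ve$. Then $(u,\eta)\equiv0$. In particular, there are no nontrivial small stationary or time-periodic solutions, radial or not.
\end{corollary}

\begin{proof}
Precompactness and \eqref{decay} give $\|(u,\eta)(t)\|_{H^1(\R^2)}\to0$. Apply the bound of Theorem A with initial time $t$, and let $t\to\infty$.
\end{proof}

\begin{remark}
Put $\alpha=-a/b$, $\gamma=-c/b$ and $s=bk^2$. As in \cite{KM20}, one computes
\begin{equation}\label{group}
\omega'(k)=\frac{\mathfrak p(s)}{(1+s)^2\sqrt{(1+\alpha s)(1+\gamma s)}},\qquad
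\mathfrak p(s)=1+(2\alpha+2\gamma-1)s+3\alpha\gamma s^2+\alpha\gamma s^3 .
\end{equation}
Since $\omega'(0)=1$ and $\omega'(\infty)=\sqrt{\alpha\gamma}$, we have $v_*>0$ exactly when $\mathfrak p>0$ on $(0,\infty)$, and then $\omega'\ge v_*$. The polynomial increases with $\alpha$ and $\gamma$, and equals $(s-3)^2(s+9)/81$ at $\alpha=\gamma=1/9$. Hence the range $\alpha,\gamma>1/9$ of \cite{KM26} is covered. So is the whole region $\alpha+\gamma\ge1/2$, in which one of $\alpha,\gamma$ may be arbitrarily small. Under the physical relation $a+b+c+d=1/3$, this region is $b\ge2/9$. If $1/9<\alpha=\gamma\le1$, then $v_*=(9\alpha-1)/8$.
\end{remark}

\begin{remark}
We do not decide whether small solutions decay on \emph{fixed} balls when $v_*=0$, nor do we treat the endpoint $v=v_*$. The space-time bound of \cite[Corollary 6.1]{KM26} is not claimed here for nonradial solutions.
\end{remark}

We describe the proof. The momentum satisfies an approximate conservation law $\partial_tp+\dv\cT\approx0$. The stress tensor $\cT$ is symmetric because the system is invariant under rotations. It is the sum of a quadratic part, nonnegative when $\omega'>0$, and a cubic part. We test this law against a field of Morawetz type \cite{Mor} depending on $x/t$, as in the propagation estimates of quantum scattering \cite{Graf,HSS}. Outside the cone, one is left with the angular component of $\cT$ multiplied by $1/|x|$. The quadratic part of this component does not control the energy of outgoing waves, and the cubic part has no sign. The trivial bound $\ve^3/t$ for the latter is not integrable. In \cite{KM26} the cubic terms are handled by the pointwise decay of radial functions.

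We show instead that $\cT$ is almost nonnegative after averaging (Proposition \ref{prop:pos}). Its integral over a long time interval is almost divergence-free. After a correction it is therefore the cofactor matrix of the Hessian of an Airy potential $\Phi$, and positivity of the stress means convexity of $\Phi$. The potential is subharmonic because the solution is small. Near a point where $\Phi$ is touched from above by a flat paraboloid, little energy can have passed. There the cubic part is negligible and the Hessian is almost nonnegative. A sup-convolution of $\Phi$ only involves such points, so it is almost convex, and it is close to $\Phi$.

The link between positive divergence-free tensors and convex potentials is classical, and was used in fluid dynamics by Serre \cite{Serre}. Sup-convolutions come from \cite{LL,Jen}. We are not aware of an earlier use of this combination in a virial argument. Theorem \ref{thm:sharp} follows the known construction of wave operators by normal forms \cite{Sha,GNT}.

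\subsection{Notations}
We write $\|\cdot\|$ for the norm of $L^2(\R^2)$ and the operator norm on it, and $\langle f,g\rangle=\re\int f\bar g$. A Fourier multiplier and its symbol are denoted by the same letter, and $|D|$ has symbol $|\xi|$. We set $n_j=\xi_j/|\xi|$ and $\Rz_j=in_j$, so that $\nabla=\Rz|D|$. Repeated indices are summed, and $A:B=A_{jk}B_{jk}$. Inequalities between symmetric matrices are understood in the sense of quadratic forms. Implicit constants may depend on $a,b,c,v$ and on fixed cutoff profiles.

\subsection{Organization of this work}
Section \ref{sec:pre} reduces \eqref{abcd} to a scalar equation and collects commutator estimates. Section \ref{sec:vir} contains the local momentum and energy laws. Section \ref{sec:stress} proves the averaged positivity of the stress. Both theorems are proved in Section \ref{sec:decay}.

\section{Preliminaries}\label{sec:pre}

\subsection{Structural equivalence}
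The dilation $(t,x)\mapsto\sqrt b\,(t,x)$ preserves speeds, so we assume $b=d=1$, $a=-\alpha$, $c=-\gamma$. Define
\[
\sigma=\frac{\sqrt{(1+\alpha|\xi|^2)(1+\gamma|\xi|^2)}}{1+|\xi|^2},\qquad
B_1=\Big(\frac{\sigma}{1+\alpha|\xi|^2}\Big)^{1/2},\qquad
B_2=\Big(\frac{\sigma}{1+\gamma|\xi|^2}\Big)^{1/2}.
\]
Then $\sigma\sim1$, $\omega=|\xi|\sigma$ and $B_1B_2=(1+|\xi|^2)^{-1}$. The formulas
\[
\eta=B_2Z,\qquad u=B_1\Rz Y,\qquad \zeta=Z+iY\qquad(Z,Y\text{ real})
\]
identify irrotational pairs $(u,\eta)\in H^1$ with complex functions $\zeta\in L^2$, with equivalent norms. The system becomes
\[
\partial_tZ=\omega Y-B_1\dv(\eta u),\qquad \partial_tY=-\omega Z-\tfrac12|D|B_2|u|^2 .
\]
Equivalently,
\begin{equation}\label{zeta}
\partial_t\zeta=-i|D|(\sigma\zeta+G),\qquad G=G[1],\qquad G[g]=\tfrac12B_2(g|u|^2)-iB_1\Rz\cdot(g\eta u).
\end{equation}
For a real bounded weight $g$,
\begin{equation}\label{dual}
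\langle G[g],f\rangle=\int g\Big(\tfrac12|u|^2B_2\re f+\eta u\cdot B_1\Rz\im f\Big).
\end{equation}

Until the end of Subsection \ref{sec:end}, we assume $v_*>0$ and fix a solution with $0<\ve\le\ve_0\le1$. Thus $\|\zeta(t)\|\lesssim\ve$, and $|u|^2$ and $\eta u$ are $O(\ve^2)$ in $L^1\cap L^2$. Time derivatives are computed for $H^2$ solutions. The resulting inequalities, integrated in time, extend to $H^1$ solutions by Theorem A.

\subsection{Frequency cutoff and commutators}
Fix a smooth radial function $0\le\chi\le1$, with $\chi=0$ for $|\xi|\le1$ and $\chi=1$ for $|\xi|\ge2$. For $0<N\le1$ put
\[
P=\chi(\xi/N),\qquad \widetilde P=\chi(2\xi/N),\qquad z=P\zeta,
\]
so that $\widetilde Pz=z$. If $|m|\le1$ and $m$ is supported in $|\xi|\le4N$, Bernstein's inequality and Duhamel's formula give
\begin{equation}\label{low}
\|mf\|_{L^\infty}\lesssim N\|f\|,\qquad \|m|D|G\|\lesssim N^2\ve^2,\qquad
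\|m\zeta(t)\|\le\|m\zeta(0)\|+C|t|N^2\ve^2 .
\end{equation}

We write $m\in S^s$ if $|\partial^\beta m(\xi)|\le C_\beta|\xi|^{s-|\beta|}$ for all $\beta$ and $\xi\neq0$, uniformly in $N$. For instance $\omega\in S^1$, while $P$, $\sigma$, $n_j$, $\langle\xi\rangle B_j$ and $\sqrt{\omega'(|\xi|)}$ belong to $S^0$. The last assertion follows from \eqref{group} and $v_*>0$.

\begin{lemma}\label{lem:comm}
Let $m$ vanish for $|\xi|<N/4$, and let $g$ be bounded with two bounded derivatives.
\begin{enumerate}
\item[(i)] If $m\in S^0$, then $\|[m,g]\|\lesssim N^{-1}\|\nabla g\|_{L^\infty}$.
\item[(ii)] If $m\in S^1$, then $\|[m,g]+i(\partial_kg)(\partial_{\xi_k}m)(D)\|\lesssim N^{-1}\|\nabla^2g\|_{L^\infty}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Split $m\in S^s$ into dyadic pieces $m_\lambda$, $\lambda\gtrsim N$. Their kernels satisfy $\int|x|^j|K_\lambda|\lesssim\lambda^{s-j}$, and $[m_\lambda,g]$ has kernel $K_\lambda(x-y)(g(y)-g(x))$. In case (i), use $|g(y)-g(x)|\le|x-y|\|\nabla g\|_{L^\infty}$. In case (ii), expand $g(y)$ at $x$. The linear term gives $-i(\partial_kg)(\partial_{\xi_k}m_\lambda)(D)$, and the remainder is at most $|x-y|^2\|\nabla^2g\|_{L^\infty}$. In both cases Young's inequality gives a factor $\lambda^{-1}$, and we sum over $\lambda$.
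\end{proof}

A \emph{cutoff at scale $\ell$} is a smooth function $0\le\phi\le1$ with $|\nabla^j\phi|\lesssim\ell^{-j}$ for $j=1,2$. We always assume
\[
N^{-1}\le\ell\le N^{-2},\qquad\text{and we set}\quad\nu=(N\ell)^{-1}\in[N,1].
\]
Applying Lemma \ref{lem:comm}(i) to $m\widetilde P$ and to $\widetilde P$, we get
\begin{equation}\label{swap}
\|\phi\,mz-m(\phi z)\|\lesssim\ve\nu\qquad\text{for all }m\in S^0.
\end{equation}

\subsection{Control of cubic terms}
A \emph{factor} is the real or imaginary part of $mz$, where $\langle\xi\rangle m\in S^0$. A \emph{cubic term} is a finite linear combination of products of three factors. For example, $\tilde\eta=P\eta$ and the components of $\tilde u=Pu$ are factors. By \eqref{low},
\begin{equation}\label{tilde}
\|(u-\tilde u,\eta-\tilde\eta)\|_{L^\infty}\lesssim N\ve .
\end{equation}

\begin{lemma}\label{lem:cubic}
Let $f$ be a factor and $\cC$ a cubic term. Let $\phi,\tilde\phi$ be cutoffs at scale $\ell$, with $\tilde\phi=1$ on the support of $\phi$; the choice $\tilde\phi\equiv1$ is allowed. Then, with $C$ independent of the cutoffs,
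\[
\|\phi f\|_{H^1}\le C\|\phi z\|+O(\ve\nu),\qquad
\int\phi^2|\cC|\le C\|\tilde\phi z\|\,\|\phi z\|^2+O(\ve^3\nu).
\]
\end{lemma}

\begin{proof}
For the first bound, apply \eqref{swap} to $m$ and $\xi_jm$, and note that $\|f\nabla\phi\|\lesssim\ve/\ell\le\ve\nu$. For the second, write $\phi^2f_1f_2f_3=(\tilde\phi f_1)(\phi f_2)(\phi f_3)$ and use $H^1\subset L^3$.
\end{proof}

\section{Virial identities}\label{sec:vir}

\subsection{Local momentum}
Let $q_j=\sqrt{\omega'(|\xi|)}\,n_j$, and define
\[
p_j=\re(\bar z\,n_jz),\qquad \Pi_{jk}=\re\big(q_jz\,\overline{q_kz}\big).
\]
The matrix $\Pi$ is symmetric and nonnegative at every point.

\begin{proposition}\label{prop:mom}
There is a symmetric matrix $\cC$ of cubic terms such that $\cT=\Pi+\cC$ satisfies, for every real field $X(x)$ that is bounded with two bounded derivatives,
\begin{equation}\label{mom}
\Big|\frac d{dt}\int X\cdot p-\int\nabla X:\cT\Big|\lesssim\ve^2\big(N^2\|X\|_{L^\infty}+N\|\nabla X\|_{L^\infty}+N^{-1}\|\nabla^2X\|_{L^\infty}\big).
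\end{equation}
Moreover $\|p\|_{L^1}+\|\cT\|_{L^1}\lesssim\ve^2$. There is $C_*=C_*(\alpha,\gamma)$ such that, for every cutoff $\phi$ at scale $\ell$,
\begin{equation}\label{trace}
\int\phi^2\tr\cT\ge(v_*-C_*\ve)\|\phi z\|^2-O(\ve^2\nu),\qquad \int\phi^2|p|\le\|\phi z\|^2+O(\ve^2\nu).
\end{equation}
\end{proposition}

\begin{proof}
We write $\approx$ for equality up to the right-hand side of \eqref{mom}. Since $\partial_tz=-i\omega z-i|D|PG$,
\begin{equation}\label{two}
\frac d{dt}\langle X_jn_jz,z\rangle=\langle i[\omega,X_j]n_jz,z\rangle+\langle\Gamma z,G\rangle,
\end{equation}
where $\Gamma f=P|D|(X_j\Rz_jf)+P\partial_j(X_jf)$.

\emph{Quadratic part.} In the first term of \eqref{two} we may replace $\omega$ by $\omega\widetilde P$. We have $n_j\partial_{\xi_k}\omega=q_kq_j$. Lemma \ref{lem:comm}(ii), followed by Lemma \ref{lem:comm}(i) for $q_k\widetilde P$, gives
\[
\langle i[\omega,X_j]n_jz,z\rangle\approx\langle(\partial_kX_j)q_kq_jz,z\rangle\approx\int\partial_kX_j\,\Pi_{jk}.
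\]

\emph{Cubic part.} The operator $\Gamma$ preserves real functions. By \eqref{dual},
\begin{equation}\label{cub}
\langle\Gamma z,G\rangle=\int\tfrac12|u|^2B_2\Gamma(PZ)+\eta u_l\,B_1\Rz_l\Gamma(PY).
\end{equation}
Let $m$ be $B_2$ or $B_1\Rz_l$. Apply Lemma \ref{lem:comm}(ii) to the symbols $mP|\xi|$ and $imP\xi_j$, which lie in $S^1$. Up to an error $O(N^{-1}\|\nabla^2X\|_{L^\infty}\|f\|)$ in $L^2$, we find
\begin{equation}\label{tau}
m\Gamma f=2X\cdot\nabla(mPf)+(\partial_kX_j)\,\tau_{jk}f,\qquad
\tau_{jk}=2\xi_j\partial_{\xi_k}(mP)+(n_jn_k+\delta_{jk})mP .
\end{equation}
The error is admissible, since $|u|^2$ and $\eta u$ are $O(\ve^2)$ in $L^2$. By \eqref{low}, the first term of \eqref{tau} contributes to \eqref{cub}
\[
\int|u|^2X\cdot\nabla P^2\eta+2\eta u\cdot(X\cdot\nabla)P^2u\approx\int X\cdot\nabla(\eta|u|^2)=-\int(\dv X)\,\eta|u|^2 .
\]

We turn to the second term of \eqref{tau}. For $m=B_2$ the symbol $mP$ is radial, so $\tau_{jk}=:\tau^0_{jk}$ is symmetric in $j,k$. For $m=B_1\Rz_l$, write $mP=\xi_l\varrho(|\xi|)$. Then
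\[
\tau_{jk}=2\delta_{kl}PB_1\Rz_j+\tau^l_{jk},\qquad
\tau^l_{jk}=2\xi_j\xi_k\xi_l\frac{\varrho'(|\xi|)}{|\xi|}+(n_jn_k+\delta_{jk})mP .
\]
Again $\tau^l_{jk}$ is symmetric in $j,k$. The term containing $\delta_{kl}$ contributes $2\int\partial_kX_j\,\eta u_kP^2u_j$.

The multipliers $\tau^0_{jk}$ and $\tau^l_{jk}$ preserve real functions, and their products with $\langle\xi\rangle$ lie in $S^0$. By \eqref{low} and \eqref{tilde}, in the terms containing $\nabla X$ we may replace $\eta$ by $\tilde\eta$, and $u$ and $P^2u$ by $\tilde u$, at the cost $O(N\ve^3\|\nabla X\|_{L^\infty})$. This proves \eqref{mom} with the symmetric matrix
\[
\cC_{jk}=-\delta_{jk}\tilde\eta|\tilde u|^2+2\tilde\eta\tilde u_j\tilde u_k+\tfrac12|\tilde u|^2\re(\tau^0_{jk}z)+\tilde\eta\tilde u_l\im(\tau^l_{jk}z).
\]

The $L^1$ bounds are immediate. Since $\sum_jq_j^2=\omega'\ge v_*$, estimate \eqref{swap} gives $\int\phi^2\tr\Pi\ge v_*\|\phi z\|^2-O(\ve^2\nu)$. Lemma \ref{lem:cubic} with $\tilde\phi\equiv1$ then gives the first bound in \eqref{trace}. The second follows from \eqref{swap} and $\sum_jn_j^2=1$.
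\end{proof}

From now on we take $C_*\ve_0\le v_*/2$.

\subsection{Local energy}
The next lemma says that the energy needs a time of order $\ell$ to leave a region of size $\ell$.

\begin{lemma}\label{lem:energy}
If $\ve_0$ is small enough, depending only on $\alpha,\gamma$, then for every cutoff $\phi$ at scale $\ell$ and all $s,t\in\R$,
\[
\|\phi z(t)\|^2\lesssim\|\phi z(s)\|^2+\ve^2\Big(\frac{|t-s|}{\ell}+\nu\Big).
\]
\end{lemma}

\begin{proof}
Let $g=\phi^2$ and $\mathcal E=\frac12\langle g\sigma z,z\rangle+\frac12\int g\eta|u|^2$. By \eqref{swap}, \eqref{tilde} and Lemma \ref{lem:cubic}, for small $\ve_0$,
\[
C^{-1}\|\phi z\|^2-O(\ve^2\nu)\le\mathcal E\le C\|\phi z\|^2+O(\ve^2\nu).
\]
It therefore suffices to prove $|\mathcal E'|\lesssim\ve^2/\ell$.

Put $\Lambda=|D|\widetilde P$ and $F=\sigma z+PG$, so that $\partial_tz=-i\Lambda F$ and $\|F\|\lesssim\ve$. By \eqref{dual}, the derivative of the cubic part of $\mathcal E$ is $\langle G[g],\partial_t\zeta\rangle$. We have $\|(1-P)\partial_t\zeta\|\lesssim N\ve$. Hence, by \eqref{dual} and \eqref{low}, replacing $\partial_t\zeta$ by $\partial_tz$ costs $O(N^2\ve^3)$. Since $N^2\le1/\ell$,
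\[
\mathcal E'=\big\langle\Lambda\big(\tfrac12(g\sigma+\sigma g)z+G[g]\big),-iF\big\rangle+O(\ve^2/\ell).
\]
By Lemma \ref{lem:comm}(ii), the commutators of $g$ with $\Lambda$, $\Lambda\sigma$, $\Lambda B_2$ and $\Lambda B_1\Rz$ have norm $O(1/\ell)$. Also $\|\Lambda(1-P)G\|\lesssim N^2\ve^2$. Therefore
\[
\mathcal E'=-\langle g\Lambda F,iF\rangle+O(\ve^2/\ell)=\tfrac12\langle[\Lambda,g]F,iF\rangle+O(\ve^2/\ell)=O(\ve^2/\ell).\qedhere
\]
\end{proof}

\section{Analysis of the stress tensor}\label{sec:stress}

\subsection{A lemma on planar tensors}
This subsection does not use the equation. Let $Q_r=(-r,r)^2$. Fix $\psi\in C_c^\infty(Q_1)$ with $\psi\ge0$ and $\int\psi=1$.

\begin{lemma}\label{lem:airy}
There are constants $C_0,C$ with the following property. Let $S$ be a $C^1$ field of symmetric $2\times2$ matrices on $\overline{Q_4}$, with $\tr S\ge0$. Put
\[
f=\dv S,\qquad \mm=\int_{Q_4}(|S|+|f|).
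\]
Let $h>C_0\mm$, $\kappa\ge0$ and $0<\rho\le1/2$. Assume that, for every $y\in Q_3$,
\begin{equation}\label{good}
\frac1{\pi\rho^2}\int_{B_\rho(y)}\tr S\le h\quad\Longrightarrow\quad S(y)\ge-\kappa I .
\end{equation}
Then
\[
\int\psi S\ge-C\Big(\kappa+\int_{Q_4}|f|+\mm\sqrt{\mm/h}\Big)I .
\]
\end{lemma}

\begin{proof}
We may assume $\mm>0$.

\emph{Step 1. The Airy potential.} Define
\[
s_1(x)=\int_{-4}^4|f_1(r,x_2)|\,dr-\int_{-4}^{x_1}f_1(r,x_2)\,dr\ge0,
\]
and define $s_2\ge0$ from $f_2$ in the same way, exchanging the variables. Then $\Sigma=S+\operatorname{diag}(s_1,s_2)$ is continuous, symmetric and divergence-free in distributions. It satisfies
\begin{equation}\label{corr}
\Sigma\ge S,\qquad \int_{Q_4}|\Sigma-S|\lesssim\int_{Q_4}|f| .
\end{equation}
Two applications of Poincar\'e's lemma give $\Phi\in C^2(Q_4)$ with
\[
\nabla^2\Phi=\begin{pmatrix}\Sigma_{22}&-\Sigma_{12}\\-\Sigma_{12}&\Sigma_{11}\end{pmatrix}.
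\]
Thus $\partial_e^2\Phi=e^\perp\cdot\Sigma e^\perp$ for every unit vector $e$, and $\Delta\Phi\ge\tr S\ge0$. Subtract an affine function from $\Phi$. Poincar\'e's inequality and the planar embedding $W^{2,1}(Q_4)\subset L^\infty(Q_4)$ then give
\[
\|\nabla\Phi\|_{L^1(Q_4)}+2\|\Phi\|_{L^\infty(Q_4)}\le C_1\mm .
\]

\emph{Step 2. The sup-convolution is almost convex.} Let $k=h/12$ and
\[
\Psi(x)=\max_{y\in\overline{Q_3}}\big(\Phi(y)-k|x-y|^2\big),\qquad x\in Q_1 .
\]
This function is continuous and $\Psi\ge\Phi$. Fix $x\in Q_1$ and a maximizer $y$. Then $|x-y|\le r:=(C_1\mm/k)^{1/2}$, and $r\le1/4$ if $C_0$ is large. In particular $\overline{B_{2\rho}(y)}\subset Q_3$, and maximality gives
\[
\Phi(y+w)-\Phi(y)\le k|w|^2-2k\,w\cdot(x-y),\qquad|w|\le2\rho .
\]
Average this over the circle $|w|=2\rho$. By Green's formula and $\Delta\Phi\ge\tr S\ge0$,
\[
4k\rho^2\ge\frac1{2\pi}\int_{|w|<2\rho}\log\frac{2\rho}{|w|}\,\Delta\Phi(y+w)\,dw\ge\frac{\log2}{2\pi}\int_{B_\rho(y)}\tr S .
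\]
Since $8/\log2<12$, hypothesis \eqref{good} applies at $y$. Hence $\nabla^2\Phi(y)\ge-\kappa I$.

For small $w$ we have $\Psi(x+w)\ge\Phi(y+w)-k|x-y|^2$, with equality at $w=0$. Consequently, for every $x\in Q_1$ and every unit vector $e$,
\[
\liminf_{s\to0}\frac{\Psi(x+se)+\Psi(x-se)-2\Psi(x)}{s^2}\ge-\kappa .
\]
If $\kappa'>\kappa$, the restriction of $\Psi+\kappa'|x|^2/2$ to a segment, minus any affine function, can therefore have no interior maximum. So this function is convex. Letting $\kappa'\downarrow\kappa$, we obtain $\int\Psi\,\partial_e^2\psi\ge-\kappa$.

\emph{Step 3. The sup-convolution is close to $\Phi$.} Let $x,y$ be as above. Since $\Phi$ is subharmonic and $B_r(y)\subset B_{2r}(x)\subset Q_2$,
\[
0\le\Psi(x)-\Phi(x)\le\Phi(y)-\Phi(x)\le\frac1{\pi r^2}\int_{|w|<2r}|\Phi(x+w)-\Phi(x)|\,dw .
\]
Integrating in $x$ gives $\|\Psi-\Phi\|_{L^1(Q_1)}\lesssim r\|\nabla\Phi\|_{L^1(Q_2)}\lesssim r\mm$. Hence
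\[
\int\psi\,e^\perp\cdot\Sigma e^\perp=\int\Phi\,\partial_e^2\psi\ge-\kappa-Cr\mm .
\]
The conclusion follows from \eqref{corr}.
\end{proof}

\subsection{Positivity on average}
From now on $T$ is large, and
\begin{equation}\label{NT}
N=T^{-3/5},\qquad \delta=10^{-3}.
\end{equation}

\begin{proposition}\label{prop:pos}
Let $J$ be a time interval with $T^{9/10}\le|J|\le T$. Let $M(x)$ be a field of nonnegative symmetric matrices such that $|M(x)|\lesssim\min(1,T/|x|)$ and $|\nabla M|\lesssim1/T$. Then, for $T$ large enough,
\[
\int_J\int M:\cT\,dx\,dt\ge-C\ve^2T^{1-2\delta}.
\]
\end{proposition}

\begin{proof}
Set
\[
\ell=T^{9/10},\quad \nu=(N\ell)^{-1}=T^{-3/10},\quad \mu=T\ell^{-2}\nu=T^{-11/10},\quad L=T^{1-2\delta},\quad h=T^{-1+8\delta}.
\]
Take a smooth radial $0\le\phi\le1$, supported in $B_1$ and equal to $1$ on $B_{1/2}$. Let $\phi_x=\phi((\cdot-x)/\ell)$ and $\tilde\phi_x=\phi((\cdot-x)/(2\ell))$. Define
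\[
S^0(x)=\frac1{\ve^2\ell^2}\int_J\int\phi_x^2\,\cT\,dy\,dt,\qquad
E(x)=\frac1{\ve^2\ell^2}\int_J\|\phi_xz\|^2dt,\qquad S=S^0+K\mu I .
\]
By \eqref{trace}, we can fix the constant $K$ so that
\begin{equation}\label{trS}
\tr S\ge\tfrac12v_*E\ge0 .
\end{equation}

\emph{Step 1. Size and divergence.} Let $f=\dv S=\dv S^0$. We claim that
\begin{equation}\label{L1}
\|S^0\|_{L^1(\R^2)}\lesssim T,\qquad\|f\|_{L^1(\R^2)}\lesssim1 .
\end{equation}
The first bound follows from $\|\cT\|_{L^1}\lesssim\ve^2$. For the second, let $W$ be a test vector field with $|W|\le1$, and put $X=\ell^{-2}\phi^2(\cdot/\ell)*W$. Then $|\nabla^jX|\lesssim\ell^{-j}$ for $j\le2$. Integrating \eqref{mom} over $J$,
\[
\Big|\int\nabla W:S^0\Big|=\ve^{-2}\Big|\int_J\int\nabla X:\cT\Big|\lesssim1+T\Big(N^2+\frac N\ell+\frac1{N\ell^2}\Big)\lesssim1 .
\]

\emph{Step 2. Points with little energy.} Suppose that the mean of $\tr S$ on $B_{4\ell}(x)$ is at most $h$. By \eqref{trS} and Fubini's theorem,
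\[
\int_J\|\tilde\phi_xz\|^2dt\lesssim\ve^2\int_{B_{4\ell}(x)}E\lesssim\ve^2h\ell^2 .
\]
In particular $E(x)\lesssim h$. Let $\theta=(h\ell)^{1/2}$, so that $\nu\le\theta\le1$. Given $t\in J$, the set of $s\in J$ with $|s-t|\le\theta\ell$ has measure at least $\theta\ell$. Averaging Lemma \ref{lem:energy} over this set,
\[
\|\tilde\phi_xz(t)\|^2\lesssim\ve^2\Big(\frac{h\ell}{\theta}+\theta+\nu\Big)\lesssim\theta,\qquad t\in J .
\]
Since $\Pi\ge0$, Lemma \ref{lem:cubic} now gives $S(x)\ge-C(\theta^{1/2}h+\mu)I$. That is,
\begin{equation}\label{kappa}
S(x)\ge-\kappa I,\qquad \kappa=CT^{-1-\frac1{40}+10\delta}\ge\mu .
\end{equation}

\emph{Step 3. Application of Lemma \ref{lem:airy}.} For $x_0\in\R^2$, consider the field $x\mapsto S(x_0+Lx)$ on $Q_4$, with $\rho=4\ell/L$. Step 2 is hypothesis \eqref{good}. By \eqref{L1},
\[
\mm(x_0)=L^{-2}\int_{x_0+LQ_4}(|S|+L|f|)\lesssim TL^{-2}+L^{-1}+\mu\lesssim T^{-4\delta}h .
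\]
So the lemma applies for large $T$. It shows that $\overline S(x_0):=\int\psi(x)S^0(x_0+Lx)\,dx$ satisfies
\[
\overline S(x_0)\ge-C\lambda(x_0)I,\qquad
\lambda(x_0)=\kappa+T^{-2\delta}\mm(x_0)+L^{-1}\int_{x_0+LQ_4}|f| .
\]
Let $\Omega=\{|x_0|\le T^{1+2\delta}\}$. By \eqref{L1} and Fubini's theorem, $\int_\Omega\mm\lesssim T$. Hence
\[
\int_\Omega\lambda\lesssim T^{1-\frac1{40}+14\delta}+T^{1-2\delta}+L\lesssim T^{1-2\delta}.
\]
Outside $\Omega$ we use $|M|\lesssim T^{-2\delta}$ and $\|\overline S\|_{L^1}\lesssim T$. Since $M$ is bounded and nonnegative, we conclude that
\[
\int M:\overline S\ge-CT^{1-2\delta}.
\]

Finally, $\overline S$ is the convolution of $\ve^{-2}\int_J\cT\,dt$ with a nonnegative kernel of mass $c_\phi=\int\phi^2$, supported in a ball of radius $O(L)$ about the origin. Therefore
\[
\Big|\int M:\overline S-c_\phi\ve^{-2}\int_J\int M:\cT\Big|\lesssim L\|\nabla M\|_{L^\infty}T\lesssim T^{1-2\delta}.\qedhere
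\]
\end{proof}

\section{Local energy decay}\label{sec:decay}

The symmetry $(u,\eta)(t)\mapsto(-u,\eta)(-t)$ reduces Theorem \ref{thm:main} to positive times. Fix
\[
v<v'<v_1<v_2<v_*-C_*\ve .
\]
Below, $T$ runs over large powers of $2$. We write $P_T,z_T,p_T,\cT_T$ for the objects associated with $N=T^{-3/5}$.

\subsection{Coercivity}
Let $\phi_0\ge0$ be smooth and nonincreasing on $[0,\infty)$, equal to $1$ on $[0,v_1]$ and to $0$ on $[v_2,\infty)$. Set
\[
\varphi(r)=\int_0^r\phi_0^2,\qquad X_0(y)=\varphi(|y|)\frac y{|y|}.
\]
This field is smooth and bounded, and
\[
\nabla X_0=\phi_0^2(|y|)I+M_0,\qquad (y\cdot\nabla)X_0=\phi_0^2(|y|)\,y,\qquad
M_0=\Big(\frac\varphi r-\varphi'\Big)(|y|)\,\frac{y^\perp\otimes y^\perp}{|y|^2}.
\]
Concavity of $\varphi$ gives $M_0\ge0$. Also $|M_0|\lesssim\langle y\rangle^{-1}$ and $|\nabla M_0|\lesssim\langle y\rangle^{-2}$.

\begin{proposition}\label{prop:int}
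One has
\[
\sum_T\frac1T\int_T^{2T}\|z_T(t)\|^2_{L^2(|x|<v_1t)}\,dt<\infty .
\]
\end{proposition}

\begin{proof}
Define $I_T(t)=\int X_0(x/t)\cdot p_T(t,x)\,dx$, so that $|I_T|\lesssim\ve^2$.

\emph{Step 1. One dyadic interval.} For $t\in[T,2T]$, the function $\phi_t=\phi_0(|x|/t)$ is a cutoff at scale $T$, with $\nu=T^{-2/5}$. By \eqref{mom},
\[
I_T'=\frac1t\int\phi_t^2\Big(\tr\cT_T-\frac xt\cdot p_T\Big)+\frac1t\int M_0(x/t):\cT_T+O(\ve^2T^{-6/5}).
\]
By \eqref{trace}, the first term is at least $c_1t^{-1}\|\phi_tz_T\|^2-O(\ve^2T^{-7/5})$, where $c_1=v_*-C_*\ve-v_2>0$.

To treat the second term, divide $[T,2T]$ into $O(T^\delta)$ intervals $J$ of length comparable to $T^{1-\delta}$. On each of them, freeze $t^{-1}M_0(x/t)$ at a time $t_J\in J$. Since $|\partial_t(t^{-1}M_0(x/t))|\lesssim T^{-2}$, the total error after integration over $[T,2T]$ is $O(\ve^2T^{-\delta})$. By Proposition \ref{prop:pos}, each frozen integral is at least $-C\ve^2T^{-2\delta}$. We obtain
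\begin{equation}\label{dyadic}
c_1\int_T^{2T}\|\phi_tz_T\|^2\frac{dt}t\le I_T(2T)-I_T(T)+C\ve^2T^{-\delta}.
\end{equation}

\emph{Step 2. Change of the frequency cutoff.} Let $\Theta_T=\Theta(\xi/N)$, where $0\le\Theta\le1$ is smooth, equal to $1$ on $1/2\le|\xi|\le2$, and supported in $1/4\le|\xi|\le4$. Then $P_{2T}-P_T=\Theta_T(P_{2T}-P_T)$. With $X=X_0(x/(2T))$ and $\zeta=\zeta(2T)$,
\[
I_{2T}(2T)-I_T(2T)=\langle X_jn_j(P_{2T}-P_T)\zeta,P_{2T}\zeta\rangle+\langle X_jn_jP_T\zeta,(P_{2T}-P_T)\zeta\rangle .
\]
In each term, commute $\Theta_T$ with $X_j$ by Lemma \ref{lem:comm}(i). Together with \eqref{low}, this yields
\[
|I_{2T}(2T)-I_T(2T)|\lesssim\|\Theta_T\zeta(2T)\|^2+\ve^2T^{-2/5}\lesssim\|\Theta_T\zeta(0)\|^2+\ve^2T^{-2/5}.
\]
The supports of the $\Theta_T$ have bounded overlap, so these differences are summable. We now sum \eqref{dyadic} over $T$. Up to these differences, the right-hand side telescopes, and $I_T$ is uniformly bounded.
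\end{proof}

\subsection{End of the proof of Theorem \ref{thm:main}}\label{sec:end}
Let $t\in[T,2T]$. Choose a cutoff $\phi$ at scale $T$, equal to $1$ for $|x|\le vt$ and supported in $|x|\le v't$. Let $0<\theta<1-v'/v_1$. If $s\in[T,2T]$ and $|s-t|\le\theta T$, then $v't<v_1s$. Averaging Lemma \ref{lem:energy} over these $s$ gives
\[
\|\phi z_T(t)\|^2\lesssim\frac1{\theta T}\int_T^{2T}\|z_T(s)\|^2_{L^2(|x|<v_1s)}\,ds+\ve^2(\theta+T^{-2/5}).
\]
We let $T\to\infty$, using Proposition \ref{prop:int}, and then let $\theta\to0$. It follows that $\|\phi z_T(t)\|\to0$, uniformly for $t\in[T,2T]$.

For the low frequencies, \eqref{low} and dominated convergence give
\[
\|(1-P_T)\zeta(t)\|\le\|(1-P_T)\zeta(0)\|+C\ve^2T^{-1/5}\longrightarrow0 .
\]
Finally, by Lemma \ref{lem:cubic},
\[
\|(u,\eta)(t)\|_{H^1(|x|<vt)}\lesssim\|\phi z_T(t)\|+\ve T^{-2/5}+\|(1-P_T)\zeta(t)\|\longrightarrow0 .
\]
This proves \eqref{decay}.\qed

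\subsection{Sharpness}
We now prove Theorem \ref{thm:sharp}, and no longer assume $v_*>0$.

\emph{Step 1. Choice of the frequency.} The functions $\omega'(k)$, $\omega''(k)$ and $\omega(2k)-2\omega(k)$ are analytic on $(0,\infty)$. The first is not identically zero. If one of the other two were, then $\sigma$ would be constant, which forces $\alpha=\gamma=1$. Since $v>v_*$, we can choose $k_0>0$ where all three are nonzero and $|\omega'(k_0)|<v$. The Hessian of $\omega(|\xi|)$ at $(k_0,0)$ has eigenvalues $\omega''(k_0)$ and $\omega'(k_0)/k_0$, so it is invertible. On a small closed ball $U$ centered at this point, the Hessian stays invertible, and for $\xi',\xi''\in U$,
\begin{equation}\label{U}
|\nabla\omega(\xi')|<v,\qquad|\nabla\omega(\xi')-\nabla\omega(\xi'')|\gtrsim|\xi'-\xi''|,\qquad
\omega(\xi'+\xi'')\ne\omega(\xi')+\omega(\xi'') .
\end{equation}
Take $f\ne0$ with $\hat f$ smooth and supported in the interior of $U$. For small $\epsilon>0$, put $\zeta_1=\epsilon e^{-it\omega}f$, and let $(u_1,\eta_1)$ be the corresponding pair. Stationary phase \cite[Chapter VIII]{Stein} gives, for $t\ge1$,
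\[
\|\zeta_1\|_{L^\infty}+\|(u_1,\eta_1)\|_{L^\infty}\lesssim\epsilon/t .
\]
Integration by parts and the first condition in \eqref{U} give $\|(u_1,\eta_1)(t)\|_{H^1(|x|\ge vt)}\to0$.

\emph{Step 2. The quadratic terms.} Write \eqref{zeta} as $(\partial_t+i\omega)\zeta=\cN(\zeta,\zeta)$, where $\cN$ is symmetric and real-bilinear. Since $|\xi|B_j$ is bounded,
\begin{equation}\label{bil}
\|\cN(w,w')\|\lesssim\|w\|\|w'\|,\qquad\|\cN(\zeta_1,w)\|\lesssim\epsilon t^{-1}\|w\| .
\end{equation}
Split $\cN(\zeta_1,\zeta_1)=\cN^{++}+\cN^{--}+\cN^{+-}$ according to whether the two arguments are $\zeta_1$ or $\bar\zeta_1$.

The first two terms are bilinear multipliers with smooth symbols near $U\times U$ and $(-U)\times(-U)$, respectively. Divide these symbols by $i\big(\omega(\xi'+\xi'')\mp(\omega(\xi')+\omega(\xi''))\big)$, which does not vanish by \eqref{U}. After a cutoff, the new symbols are smooth and compactly supported, so their kernels are integrable. They define a function $\zeta_2$ with
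\[
(\partial_t+i\omega)\zeta_2=\cN^{++}+\cN^{--},\qquad\|\zeta_2\|\lesssim\|\zeta_1\|_{L^\infty}\|\zeta_1\|\lesssim\epsilon^2/t .
\]

The Fourier transform of $\cN^{+-}$ is a finite sum of terms
\[
\epsilon^2m(\xi)\int e^{-it(\omega(\xi+\xi')-\omega(\xi'))}g_1(\xi+\xi')g_2(\xi')\,d\xi',
\]
where $|m(\xi)|\lesssim|\xi|$ and $g_1,g_2$ are smooth and supported in $U$. On the support of the integrand, all $\xi'$-derivatives of $\omega(\xi+\xi')-\omega(\xi')$ are $O(|\xi|)$. By \eqref{U}, its gradient has size at least $c|\xi|$. Three integrations by parts bound the integral by $C\langle t\xi\rangle^{-3}$. Hence $\|\cN^{+-}\|\lesssim\epsilon^2t^{-2}$.

\emph{Step 3. The solution.} The function $\zeta=\zeta_1+\zeta_2+w$ solves \eqref{zeta} on $[1,\infty)$ provided
\[
w(t)=-\int_t^\infty e^{-i(t-s)\omega}\Big(\cN^{+-}+2\cN(\zeta_1,\zeta_2+w)+\cN(\zeta_2+w,\zeta_2+w)\Big)(s)\,ds .
\]
Consider functions $w\in C([1,\infty);L^2)$ with $\sup_{t\ge1}t\|w(t)\|\le K\epsilon^2$. By \eqref{bil} and Step 2, the right-hand side has norm at most $C(\epsilon^2+K\epsilon^3+K^2\epsilon^4)/t$ when $K\ge1$. Its Lipschitz constant on this ball is $O(\epsilon+K\epsilon^2)$. For $K$ large and then $\epsilon$ small, there is a fixed point.

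By Theorem A, the resulting solution extends to all times with $H^1$ norm $O(\epsilon)$. Since $\|\zeta(t)-\zeta_1(t)\|\to0$ and $\|\zeta_1(t)\|=\epsilon\|f\|$, Step 1 gives
\[
\liminf_{t\to+\infty}\|(u,\eta)(t)\|_{H^1(|x|<vt)}\gtrsim\epsilon .
\]
This proves Theorem \ref{thm:sharp}.\qed

\end{document}
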